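\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcounter{punkt}[section]
\renewcommand{\thepunkt}{\thesection.\arabic{punkt}}
\newcommand{\pu}{\par\medskip\noindent\refstepcounter{punkt}\textbf{\thepunkt}\quad}
\newcommand{\pf}{\par\smallskip\noindent\textbf{Proof}\quad}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\la}{\lambda}

\title{Divergence of automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a group with a quasi-geodesic combing, and in particular in an automatic group, the ratio $\dv(n)/n$ of the divergence to the radius is increasing up to multiplicative constants. Hence either all asymptotic cones of such a group have cut points or none has. When they do, the group is virtually cyclic or contains an undistorted free group of rank two.
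\end{abstract}

\section{Introduction}

Let $G$ be an infinite finitely generated group. Its divergence $\dv(n)$ measures the length of the detours that join points of the sphere of radius $n$ while avoiding a proportionally smaller ball (see \S\ref{divergence}). The group is called \emph{wide} if none of its asymptotic cones has a cut point, and \emph{unconstricted} if at least one of them has no cut point. These notions go back to Dru\c tu and Sapir \cite{DS}. Wideness is equivalent to linear divergence \cite{DMS}. Is an unconstricted group wide? In general it is not: Olshanskii, Osin and Sapir \cite{OOS} found groups that have cones of both kinds. One expects nonpositive curvature to exclude such oscillation. As far as we know, the question has remained open for automatic groups.

For CAT(0) groups, Kent and Ricks \cite{KR} proved that nonlinear divergence forces the existence of a rank one element, and so of cut points in all cones. This answered a question of Behrstock and Dru\c tu \cite{BD}, and a second proof is given in \cite{PSZ}. The most general published results that we know are due to Dru\c tu, Spriano and Zbinden \cite{DSZ2}. They show that a group with an invariant, undirected, navigable path system is wide, virtually cyclic or acylindrically hyperbolic, and that in such a group linearity of the divergence along a sequence implies linearity. They verify navigability for bounded \emph{geodesic} combings and for bounded quasi-consistent \emph{bicombings}. An automatic structure need not be geodesic or two-sided, so neither criterion applies to it. For arbitrary bounded quasi-geodesic combings, the same authors proved a weak local-to-global property of Morse paths \cite{DSZ1}.

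Here we answer the question for every group with a quasi-geodesic combing. The combing may be one-sided and asynchronous, and no consistency or regularity is required. The answer comes from an inequality between the divergences at two scales.

\medskip\noindent\textbf{Theorem}\quad
{\sl Let $G$ be an infinite finitely generated group with a quasi-geodesic combing (see \S\ref{combings}), for example an automatic or a semihyperbolic group.

{\rm(1)} There is a constant $K$ such that, for all $0<\delta\le 1/10$ and all positive integers $r,n$ with $\delta n\ge Kr$,
$$
\frac{\dv_\delta(n)}{n}\ \ge\ \frac{\delta}{K}\cdot\frac{\dv(r)}{r}.
$$

{\rm(2)} Either $\dv(n)/n$ is bounded and no asymptotic cone of $G$ has a cut point, or $\dv(n)/n\to\infty$ and every asymptotic cone of $G$ has a cut point. In particular $G$ is wide if and only if it is unconstricted.

{\rm(3)} Suppose that $G$ is neither wide nor virtually cyclic. Then $G$ contains an undistorted free group of rank two, and every infinite normal subgroup of $G$ contains a nonabelian free group.}

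\medskip
The theorem does not provide a Morse element in the situation of (3). That stronger conclusion of \cite{KR,DSZ2} is not proved here for automatic groups; see \S\ref{remarks}.

Section \ref{prelim} fixes the definitions. In Section \ref{neck} we string translates of one bottleneck into a periodic chain, called a necklace, which is defined by a condition on consecutive steps only. Chains of translated cut points occur in \cite{DS}, and our choice among three elements $a,b,ab$ is a familiar device for groups acting on trees \cite{Se}. Sections \ref{track} and \ref{detours} show that the local condition makes detours long at all larger scales. We do this by following the place where a combing line leaves the necklace as its endpoint moves. This is the method of exit points of \cite{DSZ1}, in a form that starts from isolated bottlenecks and whose constants do not depend on the scale. Section \ref{free} constructs free subgroups, on the pattern known for WPD elements \cite{BF}. The theorem is deduced in Section \ref{main}.

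\section{Combings and divergence}\label{prelim}

\pu\textbf{The Cayley graph}\par
Let $X$ be the Cayley graph of $G$ for a finite generating set, viewed as a geodesic metric space with metric $d$. We write $|g|=d(1,g)$, we write $\len(p)$ for the length of a path $p$, and $B(x,\rho)$ denotes a closed ball. The image of a path between two vertices contains an edge path between them that is no longer. So in lower bounds for such lengths it is enough to consider edge paths.

\pu\label{combings}\textbf{Combings}\par
A \emph{quasi-geodesic combing} of $G$ is a family of edge paths $\sigma_z$ from $1$ to $z$, one for each $z\in G$, such that the following hold for some positive integer $\la$.

\smallskip
(C1) Every subpath of $\sigma_z$ with endpoints $x,y$ has length at most $\la\, d(x,y)+\la$.

(C2) The Hausdorff distance between $\sigma_z$ and $\sigma_{z'}$ is at most $\la\, d(z,z')$.

\smallskip\noindent
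We parametrize $\sigma_z$ by arc length. After enlarging $\la$ we may and do assume that $\sigma_1$ is constant.

Both the synchronous and the asynchronous fellow traveller property imply (C2). An automatic group has an automatic structure with uniqueness, and the accepted words of such a structure label uniform quasi-geodesics \cite[2.5.1, 3.3.4]{E}. Thus automatic groups have quasi-geodesic combings. Semihyperbolic groups have them by definition \cite{AB}. From now on the combing and $\la$ are fixed.

\pu\label{divergence}\textbf{Divergence}\par
For $a,b\in G$ outside $B(1,\rho)$, let $D_\rho(a,b)$ be the least length of a path from $a$ to $b$ that avoids $B(1,\rho)$, or $\infty$ if there is no such path. The function $D_\rho$ is symmetric and satisfies the triangle inequality. For a positive integer $n$ and $0<\delta\le1/10$ put
$$
\dv_\delta(n)=\max\{D_{\delta n}(a,b): |a|=|b|=n\},\qquad \dv=\dv_{1/10}.
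$$
This is essentially Gersten's divergence \cite{G}, with the value $\infty$ allowed; the usual variants are compared in \cite[Section 3]{DMS}. Since $G$ is infinite, there is a geodesic of length $2n$ with midpoint $1$. Therefore
\begin{equation}\label{trivial}
\dv_\delta(n)\ge 2n .
\end{equation}

\pu\textbf{Asymptotic cones}\par
An \emph{asymptotic cone} of $G$ is an ultralimit $Y$ of the pointed spaces $(X,d/d_n,1)$ along a nonprincipal ultrafilter $\omega$, where $d_n\to\infty$. It is a homogeneous geodesic space. We denote its base point by $o$. By homogeneity, $Y$ has a cut point if and only if $Y\setminus\{o\}$ is disconnected. The next lemma is the easy half of the criterion in \cite{DMS}.

\pu\label{linear}\textbf{Lemma}\quad
{\sl If $\dv(n)/n$ is bounded, then no asymptotic cone of $G$ has a cut point.}

\pf Let $x,y\in Y\setminus\{o\}$ be represented by vertices $x_n,y_n$. Let $t$ be the smaller of their distances from $o$, and put $r_n=\lfloor td_n/2\rfloor$. For $\omega$-almost all $n$, we can go from $x_n$ along a geodesic towards $1$ until we reach the sphere of radius $r_n$, and similarly from $y_n$. Join the two points reached by a path of length at most $\dv(r_n)$ that avoids $B(1,r_n/10)$. The resulting path from $x_n$ to $y_n$ has length $O(d_n)$ and avoids this ball. Its ultralimit joins $x$ to $y$ in $Y\setminus\{o\}$.\qed

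\section{Necklaces}\label{neck}

\pu\label{defneck}\textbf{Definitions}\quad
Let $r$ be a positive integer and let $C\ge 8$. When a scale $r$ is fixed we \emph{measure all distances and lengths in units of $r$}, that is, we use the metric $d/r$. Since $r\ge1$, conditions (C1) and (C2) hold in this metric with the same $\la$.

A \emph{necklace of scale $r$ and quality $C$} is a sequence $(m_j)_{j\in\mathbb Z}$ of vertices, its \emph{beads}, with the following two properties. Here $B_j=B(m_j,1/10)$.

\smallskip
(N1) $1\le d(m_j,m_{j+1})\le 2$ for all $j$.

(N2) Every path from $m_{j-1}$ to $m_{j+1}$ of length at most $C$ meets $B_j$.

\smallskip\noindent
Left translation, shifting the indices and reversing the indices all take necklaces to necklaces. We fix a geodesic $\gamma_j$ from $m_j$ to $m_{j+1}$ for each $j$.

\pu\label{gates}\textbf{Lemma}\quad
{\sl Let $l=i+s$, where $1\le s\le C/4$.

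{\rm(a)} Every path from $B_i$ to $B_l$ of length at most $C/2$ meets $B_j$ for all $i<j<l$.

{\rm(b)} $d(m_i,m_l)\ge 0.8s+0.2$. Hence $B_i$ and $B_l$ are at distance at least $0.8s$.

{\rm(c)} If $s\ge2$, then $\gamma_{l-1}$ misses $B_i$ and $\gamma_i$ misses $B_l$.}

\pf We use induction on $s$. For $s=1$ there is only (b), which is (N1). Let $s\ge 2$.

(a) Let $\alpha$ be such a path. Prolong it inside $B_i$ to $m_i$ and then along $\gamma_i,\dots,\gamma_{j-2}$ to $m_{j-1}$. At the other end prolong it inside $B_l$ to $m_l$ and then backwards along $\gamma_{l-1},\dots,\gamma_{j+1}$ to $m_{j+1}$. The added parts have total length at most $2(s-2)+0.2\le C/2$. They miss $B_j$, by (b) and (c) for smaller values of $s$. By (N2) the prolonged path meets $B_j$, and hence $\alpha$ does.

(b) A geodesic from $m_i$ to $m_l$ has length at most $2s\le C/2$, so by (a) it meets $B_{i+1}$. Therefore
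$$
d(m_i,m_l)\ge d(m_i,m_{i+1})+d(m_{i+1},m_l)-0.2\ge 0.8s+0.2 .
$$

(c) Suppose that $y\in\gamma_{l-1}\cap B_i$. The part of $\gamma_{l-1}$ from $y$ to $m_l$ has length at most $2$, so by (a) it meets $B_{l-1}$. But all its points are at distance at least $d(y,m_{l-1})\ge0.9$ from $m_{l-1}$, a contradiction. The other assertion is symmetric.\qed

\pu\label{exist}\textbf{Lemma}\quad
{\sl Suppose that $C\ge8$ and $\dv(r)/r>2C$. Then there are $g\in G$ and a necklace of scale $r$ and quality $C$ with $m_0=1$, with $m_{j+2}=gm_j$ for all $j$, and with consecutive beads at distance exactly $1$ in units of $r$.}

\pf We work in units of $r$ and write $D=D_{1/10}$. There are $a,b$ with $|a|=|b|=1$ and $D(a,b)>2C$. By the triangle inequality, every $w$ with $|w|=1$ satisfies $D(w,a)>C$ or $D(w,b)>C$.

If $D(a^{-1},a)>C$, put $x=y=a$. If this fails but $D(b^{-1},b)>C$, put $x=y=b$. If both fail, then $D(a^{-1},b)>C$ and $D(b^{-1},a)>C$, and we put $x=a$, $y=b$. In all cases
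$$
D(x^{-1},y)>C,\qquad D(y^{-1},x)>C .
$$
Put $g=xy$, $m_{2j}=g^j$ and $m_{2j+1}=g^jx$. After left translation by the inverse of the middle bead, these two inequalities are (N2) at the odd and at the even beads.\qed

\medskip
We call the necklaces given by this lemma \emph{periodic}.

\section{Combing lines along a necklace}\label{track}

\pu\textbf{Constants}\par
Put
$$
A=5\la,\qquad R=40\la^3,\qquad C_0=100\la^3,\qquad \kappa=\frac1{8000\la^5}.
$$
In this section and the next, $(m_j)$ is a necklace of quality $C\ge C_0$ with $m_0=1$. Thus Lemma \ref{gates} applies to indices that differ by at most $25\la^3$ and to paths of length at most $50\la^3$.

\pu\label{order}\textbf{Lemma}\quad
{\sl Suppose that $\sigma_z$ meets each of $B_0,B_1,\dots,B_q$, and let $s_j$ be the first time at which it lies in $B_j$. Then
$$
0.8\le s_{j+1}-s_j\le4\la\qquad(0\le j<q).
$$
Every time at which $\sigma_z$ lies in $B_j$ belongs to $[s_j,s_j+2\la]$.}

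\pf Points of $B_j$ and $B_{j+1}$ are at distance between $0.8$ and $2.2$, so (C1) gives $0.8\le|s_{j+1}-s_j|\le 4\la$. The last assertion also follows from (C1). It remains to see that the $s_j$ increase.

We have $0=s_0<s_1$. Suppose that $s_{j-1}<s_j$ and $j<q$. The subpath between the times $s_{j-1}$ and $s_{j+1}$ has length at most $4.2\la+\la\le C/2$, so it meets $B_j$ by Lemma \ref{gates}. Hence $s_j\le\max(s_{j-1},s_{j+1})$, which forces $s_j<s_{j+1}$.\qed

\pu\textbf{The exit index}\par
For $z\in G$ let $J(z)$ be the largest $q\ge0$ such that $\sigma_z$ meets each of $B_0,\dots,B_q$. It is finite by Lemma \ref{order}. We have $J(1)=0$, and $\sigma_z$ does not meet $B_{J(z)+1}$.

\pu\label{cont}\textbf{Lemma}\quad
{\sl {\rm(a)} If $d(z,z')\le2$, then $|J(z)-J(z')|\le A$.

{\rm(b)} $J(m_n)\ge n$ for all $n\ge0$.}

\pf (a) By (C2), for each $0\le i\le J(z)$ there is a point $y_i$ of $\sigma_{z'}$ with $d(y_i,m_i)\le3\la$. We take $y_0=m_0$. Let $1\le j\le J(z)-A$, and put $i=\max(0,j-A)$ and $l=j+A$. Go from $m_i$ to $y_i$ by a geodesic, from $y_i$ to $y_l$ along $\sigma_{z'}$, and from $y_l$ to $m_l$ by a geodesic. Since $l-i\le10\la$, we have $d(y_i,y_l)\le26\la$. So this path has length at most
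$$
6\la+26\la^2+\la\le C/2,
$$
and it meets $B_j$ by Lemma \ref{gates}(a).

The two geodesics miss $B_j$. Indeed, each is either constant at a bead outside $B_j$, or has length at most $3\la$ and has an endpoint at $m_{j\pm A}$, whose distance from $m_j$ exceeds $4\la$ by Lemma \ref{gates}(b). Hence $\sigma_{z'}$ meets $B_j$. This proves $J(z')\ge J(z)-A$, and (a) follows by symmetry.

(b) We use induction on $n$, the case $n=0$ being clear. Repeat the preceding argument with $z=m_{n-1}$ and $z'=m_n$. The points $y_i$ exist for $i\le n-1$ by induction, and we put $y_n=m_n$. For $1\le j\le n-1$ we take $l=\min(j+A,n)$. The argument shows that $\sigma_{m_n}$ meets $B_j$. It also meets $B_0$ and $B_n$.\qed

\pu\label{qg}\textbf{Corollary}\quad
{\sl Every necklace of quality at least $C_0$ satisfies $d(m_i,m_l)\ge|l-i|/(2\la)$ for all $i,l$.}

\pf After translating and shifting the indices we may assume that $i=0$, $m_0=1$ and $l>0$. If $l\le25\la^3$, use Lemma \ref{gates}(b). Otherwise $\len(\sigma_{m_l})\ge0.8\,l$ by Lemmas \ref{cont}(b) and \ref{order}, and (C1) gives $d(1,m_l)\ge0.8\,l/\la-1\ge l/(2\la)$.\qed

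\section{Length of detours}\label{detours}

Call a vertex $z$ \emph{remote} if $d(z,m_{J(z)})\ge R+1$. Among remote vertices the exit index can only grow slowly.

\pu\label{slow}\textbf{Lemma}\quad
{\sl Let $z_0,\dots,z_T$ be remote vertices with $d(z_t,z_{t+1})\le1$ for all $t$. If $J(z_T)\ge J(z_0)+A$, then $T\ge C/(400\la^4)$.}

\pf We build a path of length $O(T)$ that passes around one bead.

\smallskip
A)\quad Write $J_t=J(z_t)$, and let $k$ be the initial value $J(z_0)$. End the sequence at the first index with $J_t\ge k+A$, begin it at the last earlier index with $J_t\le k$, and renumber. This does not increase $T$. By Lemma \ref{cont}(a) we now have
$$
J_0\le k,\qquad J_T\ge k+A,\qquad k-A\le J_t\le k+2A\quad\text{for all }t .
$$
Put $j=k+1$. Then $J_0<j$, $J_T-j\ge4\la$, and $|J_t-j|\le10\la$ for all $t$.

Let $x_t$ be the point at which $\sigma_{z_t}$ first lies in $B_{J_t}$. Let $\tau_t$ be the rest of $\sigma_{z_t}$, parametrized by arc length with $\tau_t(0)=x_t$. It has length at least $R$, because $z_t$ is remote. We have
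$$
d(x_t,m_j)\le21\la,\qquad d(x_t,x_{t+1})\le11\la .
$$
By (C1), $d(\tau_t(u),x_t)\ge u/\la-1$. Therefore
\begin{equation}\label{far}
d(\tau_t(u),m_j)\ge2\la\qquad\text{whenever } u\ge24\la^2 .
\end{equation}
Put $w_t=\tau_t(R)$.

\smallskip
B)\quad \emph{For $t<T$, the points $w_t$ and $w_{t+1}$ are joined by a path of length at most $3\la R$ that avoids $B_j$.}

By (C2) there is a point $w'$ of $\sigma_{z_{t+1}}$ with $d(w_t,w')\le\la$. Suppose that $w'$ comes before $x_{t+1}$ on this path. By Lemma \ref{order}, $d(w',m_i)\le5\la$ for some $0\le i\le J_{t+1}$. Put $i'=\min(i,J_t)$, so that $0\le i-i'\le A$. Let $y$ be the point at which $\sigma_{z_t}$ first lies in $B_{i'}$. Then
$$
d(y,w_t)\le 0.1+2A+5\la+\la\le17\la .
$$
By (C1) the part of $\sigma_{z_t}$ between $y$ and $w_t$ has length at most $18\la^2<R$. But $y$ comes no later than $x_t$, by Lemma \ref{order}, so this part has length at least $R$. This is a contradiction.

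Hence $w'=\tau_{t+1}(u)$ for some $u\ge0$. We have
$$
R/\la-1-12\la\ \le\ d(w',x_{t+1})\ \le\ R+12\la .
$$
The left inequality gives $u\ge24\la^2$. The right one, together with (C1), gives $u\le2\la R$. Go from $w_t$ to $w'$ by a geodesic, and then along $\tau_{t+1}$ to $w_{t+1}$. This path has length at most $\la+2\la R\le3\la R$, and it avoids $B_j$ by (\ref{far}).

\smallskip
C)\quad \emph{The segments $\tau_0[0,R]$ and $\tau_T[0,R]$ avoid $B_j$.}

The first segment starts in $B_{J_0}$ and has length $R\le C/2$. If it met $B_j$, then it would meet $B_{J_0+1}$, either because $j=J_0+1$ or by Lemma \ref{gates}(a). This contradicts the definition of $J_0$.

For the second segment apply Lemma \ref{order} to $\sigma_{z_T}$. The last visit of this path to $B_j$ occurs at most $2\la$ after the first. It reaches $x_T$ at least $0.8(J_T-j)\ge3.2\la$ after the first visit. So it does not return to $B_j$ after $x_T$.

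\smallskip
By B) and C) there is a path from $x_0\in B_{J_0}$ to $x_T\in B_{J_T}$ that avoids $B_j$ and has length at most
$$
2R+3\la RT\le5\la RT=200\la^4T .
$$
Since $J_0<j<J_T$ and $J_T-J_0\le15\la$, Lemma \ref{gates}(a) shows that this length exceeds $C/2$.\qed

\pu\label{rate}\textbf{Theorem}\quad
{\sl Let $k,l$ be integers with $l-k\ge30\la$. Let $p$ be a path from a vertex $z$ with $J(z)\le k$ to a vertex $z'$ with $J(z')\ge l$. If $p$ stays at distance at least $R+1$ from $m_j$ for all $k<j<l$, then
$$
\len(p)\ge\kappa C\,(l-k).
$$}

\pf We may assume that $p$ is an edge path. Divide it by vertices $z=z_0,\dots,z_N=z'$ into steps of $r$ edges, where the last step may be shorter. All steps but the last have length $1$. Let $t_1$ be the first index with $J(z_t)\ge l$, and let $t_0$ be the last earlier index with $J(z_t)\le k$. For $t_0<t<t_1$ we have $k<J(z_t)<l$, so $z_t$ is remote. Also $J(z_{t_0+1})\le k+A$ and $J(z_{t_1-1})\ge l-A$. Since $l-k\ge6A$, it follows that $t_0+1<t_1-1$.

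We start at the index $t_0+1$ and proceed in stages. If the current value of $J$ is $v\le l-2A$, the next stage lasts until the first index at which $J\ge v+A$. This index is at most $t_1-1$, and the new value is less than $v+2A$. After $i$ stages the value is at most $k+A+2Ai$, so a further stage is possible whenever $i\le(l-k-3A)/(2A)$. The number of stages is therefore at least
$$
\frac{l-k-3A}{2A}\ \ge\ \frac{l-k}{4A}\ =\ \frac{l-k}{20\la}.
$$
By Lemma \ref{slow} each stage consists of at least $C/(400\la^4)$ steps, all of length $1$.\qed

\medskip
The following consequence is stated in the original metric of $X$. Both sides of its conclusion scale in the same way, so only the hypothesis depends on the unit.

\pu\label{detour}\textbf{Corollary}\quad
{\sl Let $(m_j)$ be a necklace of scale $r$ and quality $C\ge C_0$, and let $\rho\ge100\la^3r$. If $i<0<l$, then every path from $m_i$ to $m_l$ that avoids $B(m_0,\rho)$ has length at least $\kappa C\rho/4$.}

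\pf Pass to units of $r$ and put $q=\lfloor\rho/4\rfloor$. Then $2q\ge\rho/4$ and $2q\ge30\la$. The endpoints of the path lie outside $B(m_0,\rho)$, so $|i|$ and $l$ exceed $\rho/2\ge q$. The beads $m_j$ with $|j|<q$ lie within $\rho/2$ of $m_0$. The path therefore stays at distance at least $\rho/2\ge R+1$ from them.

Translate by $m_i^{-1}$ and shift the indices so that $m_i$ becomes the bead of index $0$. The exit index is then $0$ at the start of the path, and by Lemma \ref{cont}(b) it is at least $|i|+l$ at the end. Theorem \ref{rate}, applied to the integers $|i|-q$ and $|i|+q$, bounds the length below by $2q\kappa C$.\qed

\section{Free subgroups}\label{free}

\pu\label{setup}\textbf{The element $g$}\par
In this section $(m_j)$ is a periodic necklace as in Lemma \ref{exist}, of quality $C$ with $\kappa C\ge200\,C_0$. We measure in units of its scale $r$. By Corollary \ref{qg},
\begin{equation}\label{powers}
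|n|/\la\ \le\ |g^n|\ \le\ 2|n|\qquad(n\in\mathbb Z).
\end{equation}
In particular $g$ has infinite order. The reversed necklace $(m_{-j})$ is periodic as well, with $g^{-1}$ in place of $g$. Consider the subgroup
$$
E(g)=\{f\in G: fg^af^{-1}=g^b\text{ for some nonzero integers }a,b\}.
$$
Let $\ell$ be the concatenation of all the geodesics $\gamma_j$, and let $S$ be the finite set $\{x\in G:|x|\le R+3\}$.

We use two simple observations. First, every point of $\ell$ is within distance $1$ of a power of $g$. So if a point of $f\ell$ is within $R+1$ of a bead, then for the corresponding power $g^i$ we have
\begin{equation}\label{close}
fg^i\in g^kS\qquad\text{for some }k .
\end{equation}
Second, Lemma \ref{cont}(a) gives $|J(zf)-J(z)|\le A(|f|+1)$ for all $z,f\in G$.

\pu\label{elem}\textbf{Lemma}\quad
{\sl The subgroup $\langle g\rangle$ has finite index in $E(g)$.}

\pf Let $fg^af^{-1}=g^b$ with $b>0$. The limit of $|x^n|/n$ is invariant under conjugation of $x$, and by (\ref{powers}) it is positive for $x=g$. Hence $|a|=b$.

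The part of $f\ell$ from $f$ to $fg^{aN}=g^{bN}f$ has length $2bN$. By Lemma \ref{cont}(b), the exit index of its endpoint is at least $2bN-A(|f|+1)$. If $f\ell$ stayed at distance at least $R+1$ from all beads, then Theorem \ref{rate} would give
$$
2bN\ \ge\ \kappa C\,\bigl(2bN-A(|f|+1)-J(f)\bigr)
$$
for all large $N$. This is impossible, because $\kappa C>1$. So (\ref{close}) holds for some $i$, and $f\in\langle g\rangle S\langle g\rangle$.

Thus $E(g)$ is a union of finitely many double cosets $\langle g\rangle x\langle g\rangle$ with $x\in E(g)$. For such an $x$ some nonzero power of $g$ is conjugated by $x$ into $\langle g\rangle$, so its double coset is a finite union of cosets $\langle g\rangle xg^i$.\qed

\pu\label{small}\textbf{Lemma}\quad
{\sl Let $f\notin E(g)$. There is a constant $c$ such that, for all $n\ge0$ and both signs,
$$
J(fg^{\pm n}f^{-1})\le\frac{2n}{\kappa C}+c .
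$$
The same holds for the exit index of the reversed necklace.}

\pf Condition (\ref{close}) holds for only finitely many $i$. Otherwise $g^{-k}fg^i=g^{-k'}fg^{i'}$ for some $i\ne i'$, and then $fg^{i'-i}f^{-1}=g^{k'-k}\ne1$, so that $f\in E(g)$.

Hence there is $n_0$ such that the two rays of $f\ell$ beyond $fg^{\pm n_0}$ stay at distance at least $R+1$ from all beads. For $n\ge n_0$, the part of $f\ell$ from $fg^{\pm n_0}$ to $fg^{\pm n}$ has length at most $2n$. By Theorem \ref{rate},
$$
J(fg^{\pm n})\le J(fg^{\pm n_0})+30\la+\frac{2n}{\kappa C}.
$$
Right multiplication by $f^{-1}$ changes $J$ by a bounded amount. The last assertion follows because $E(g^{-1})=E(g)$.\qed

\pu\label{pingpong}\textbf{Theorem}\quad
{\sl Let $f\notin E(g)$. For all large $n$, the elements $u=g^n$ and $v=fg^nf^{-1}$ freely generate an undistorted free subgroup of $G$.}

\pf Put $s=\min(|u|,|v|)$. The lengths $|u|$ and $|v|$ differ by at most $2|f|$. So by (\ref{powers}), for large $n$ we have
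$$
n/(2\la)\le s\le2n,\qquad s\le|u|,|v|\le2s .
$$
We claim that, for large $n$, every path $\alpha$ that joins two different entries of the list $u,u^{-1},v,v^{-1}$ and avoids $B(1,s/10)$ has length at least $\kappa Cs/100$. There are three cases.

\smallskip
1)\quad The path joins $u^{-1}$ to $u$. Corollary \ref{detour} gives $\len(\alpha)\ge\kappa Cs/40$.

2)\quad The path joins $v^{-1}$ to $v$. The translate $f^{-1}\alpha$ joins $g^{-n}f^{-1}$ to $g^nf^{-1}$. Prolong it by geodesics of length $|f|$ to a path from $g^{-n}$ to $g^n$. For large $n$ the new path avoids $B(1,s/20)$. Corollary \ref{detour} gives $\len(\alpha)\ge\kappa Cs/80-2|f|$.

3)\quad The path joins $v^{\pm1}$ to $u^{\pm 1}$, with any choice of signs. Reversing the necklace if necessary, we may assume that it ends at $u$. Put $k=\lceil s/50\rceil$ and $l=\lfloor s/25\rfloor$. Then $J(u)\ge2n\ge l$. Since $\kappa C\ge400\la$, Lemma \ref{small} gives
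$$
J(v^{\pm1})\le\frac{4\la s}{\kappa C}+c\le\frac s{100}+c\le k
$$
for large $n$. The beads $m_j$ with $k<j<l$ lie within $s/25$ of $1$, so $\alpha$ stays at distance at least $R+1$ from them. Theorem \ref{rate} gives $\len(\alpha)\ge\kappa C(l-k)\ge\kappa Cs/100$.

\smallskip
This proves the claim. Now $\kappa C/100>C_0$. So the claim says that the partial products of any bi-infinite reduced word in $u^{\pm1},v^{\pm1}$ form a necklace of scale $sr$ and quality $C_0$. (The number $sr$ is an integer, being a word length.) Every finite reduced word extends to a bi-infinite one. By Corollary \ref{qg}, a reduced word of length $q$ represents an element of length at least $qs/(2\la)$.\qed

\section{Divergence of groups with a quasi-geodesic combing}\label{main}

We now prove the theorem of the introduction. Distances are measured in the original metric of $X$.

\pu\label{part1}\textbf{Comparing two scales}\par
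We prove (1) with $K=16/\kappa$. Let $\delta n\ge Kr$. If $\dv(r)/r\le2/\kappa$, the inequality follows from (\ref{trivial}).

Otherwise choose any $C$ with $1/\kappa\le C<\dv(r)/(2r)$. Then $C\ge C_0$. Take a periodic necklace of scale $r$ and quality $C$ from Lemma \ref{exist}. By Corollary \ref{qg} both of its rays leave every ball. Let $a$ be the first vertex of $\gamma_0\gamma_1\cdots$ with $|a|=n$, and let $b$ be the first such vertex in the negative direction.

A path from $b$ to $a$ that avoids $B(1,\delta n)$ can be prolonged, by at most $r$ at each end, to a path from $m_i$ to $m_l$ with $i<0<l$. The prolonged path still avoids the ball, since $n-r>\delta n$. As $\delta n\ge Kr\ge100\la^3r$, Corollary \ref{detour} applies and gives
$$
\dv_\delta(n)\ \ge\ \kappa C\delta n/4-2r\ \ge\ \kappa C\delta n/8 .
$$
For the last step we used $\kappa C\ge1$ and $\delta n\ge16r$. Letting $C$ tend to $\dv(r)/(2r)$, which may be infinite, we obtain (1).

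\pu\textbf{Cut points}\par
We prove (2). If $\dv(n)/n$ is bounded, then Lemma \ref{linear} applies. Suppose that it is unbounded, which includes the case that it takes the value $\infty$. Then it tends to infinity by (1).

Let $Y$ be the cone defined by $\omega$ and $(d_n)$. By Lemma \ref{exist} there are periodic necklaces of arbitrarily high quality. Choose one for each $n$, of quality $C_n$ and scale $r_n$, letting $C_n$ tend to infinity so slowly that $r_n/d_n\to0$. Let $x_n$ and $y_n$ be its first beads outside $B(1,d_n)$ in the negative and in the positive direction. They define points $x,y\in Y$ at distance $1$ from $o$.

Suppose that $x$ and $y$ lie in the same component of $Y\setminus\{o\}$. Since $Y$ is geodesic, they are joined by a path in this component. The path stays at distance at least $4\delta$ from $o$ for some $\delta>0$. Choose points $x=p_0,\dots,p_N=y$ on it with consecutive distances less than $\delta$. Represent them by sequences of vertices, using $x_n$ and $y_n$ at the ends, and join consecutive representatives by geodesics. For $\omega$-almost all $n$ we obtain a path from $x_n$ to $y_n$ of length at most $N\delta d_n$ that avoids $B(1,\delta d_n)$.

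For large $n$ we have $\delta d_n\ge100\la^3r_n$ and $C_n\ge C_0$. So Corollary \ref{detour} gives $N\ge\kappa C_n/4$ for $\omega$-almost all $n$. This contradicts $C_n\to\infty$. Hence $o$ is a cut point of $Y$.

\pu\textbf{Subgroups}\par
We prove (3). As $G$ is not wide, $\dv(n)/n$ is unbounded, and Lemma \ref{exist} provides a necklace and an element $g$ as in \S\ref{setup}. As $G$ is not virtually cyclic, $G\ne E(g)$ by Lemma \ref{elem}. Theorem \ref{pingpong} gives an undistorted free subgroup of rank two.

Let $N$ be an infinite normal subgroup, and suppose first that $N\subseteq E(g)$. By Lemma \ref{elem}, $N$ contains $g^a$ for some $a\ne0$. For every $f\in G$ the element $fg^af^{-1}$ lies in $E(g)$ and has infinite order, so a nonzero power of it lies in $\langle g\rangle$. Then $G=E(g)$, a contradiction.

So there is $f\in N\setminus E(g)$. Let $F=\langle u,v\rangle$ be the free group of Theorem \ref{pingpong}. The element $u^{-1}v=g^{-n}fg^nf^{-1}$ is nontrivial and lies in $N$. Thus $N\cap F$ is a nontrivial normal subgroup of a free group of rank two, and so it is a nonabelian free group.\qed

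\pu\label{remarks}\textbf{Remarks}\par
1)\quad Put $\varphi(n)=n\max_{r\le n}\dv(r)/r$. By (1), with the integer $K$ of \S\ref{part1},
$$
\dv(n)\le\varphi(n)\le\dv(10Kn).
$$
The ratio $\varphi(n)/n$ is nondecreasing. So the divergence of a group with a quasi-geodesic combing is equivalent to a superadditive function.

2)\quad By (3), if such a group has an infinite amenable normal subgroup, then it is virtually cyclic or has linear divergence.

3)\quad If $G$ is not wide, Corollary \ref{detour} gives for every $Q$ an undistorted element $g$ of infinite order with the following property. For all large $\rho$, every path from a negative to a positive power of $g$ that avoids $B(1,\rho)$ has length at least $Q\rho$. To obtain a Morse element one would need a single $g$ that works for all $Q$, whereas our $g$ depends on $Q$. We do not know whether every automatic group that is not wide contains a Morse element.

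\end{document}
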